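\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}^*}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Jet}{\operatorname{1-Jet}}

\title[Integrating Exact Courant Algebroids]{A Short Proof of the Integration Theorem for Exact Courant Algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Li-Bland and \v{S}evera that every exact Courant algebroid is the 1-jet of a strictly symplectic local Lie 2-groupoid. The proof treats all background 3-forms at once, and comes down to a first-order computation on a single edge.
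\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Courant algebroids are the symplectic $NQ$-manifolds of degree 2 \cite{Roy,Sev05}, and one expects them to arise from symplectic 2-groupoids by differentiation. To confirm this for a given Courant algebroid, two problems must be solved.
\begin{description}
\item[Problem 1] Build a (local) Lie 2-groupoid with a multiplicative symplectic form.
\item[Problem 2] Check that the 1-jet functor of \cite{Sev07} returns the given $NQ$-manifold, together with its symplectic form.
\end{description}

For exact Courant algebroids, finite-dimensional 2-groupoids were found by Mehta and Tang \cite{MT11}, by Sheng and Zhu \cite{SZ}, and by Li-Bland and \v{S}evera \cite{LS}. An infinite-dimensional symplectic model is given in \cite{MT18}. \v{S}evera and \v{S}ira\v{n} \cite{SS} treat Problem~1 for arbitrary Courant algebroids, with local models that glue up to coherent homotopy. General theories of differentiation are developed in \cite{LRWZ,CdH,Dor}.

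The main theorem of \cite{LS} solves both problems for every closed background 3-form $\kappa$ on a manifold $M$. Its proof has three stages. The case $\kappa=0$ is settled by expanding the 2-form on an infinitesimal triangle. Next, an adjunction and a Legendre transform identify the twisted $NQ$-manifold with the untwisted one, and the resulting change in the symplectic form is computed. Finally, this change is matched with an integral of $\kappa$ along geodesics, by expanding that integral to second order in the odd parameters.

In this note we prove the same theorem, for the same 2-groupoid and the same 2-form, in one stage. The idea is that both symplectic forms have primitives. On the 2-groupoid the form is $D\alpha$, where $D$ is the simplicial differential and $\alpha$ lives on edges. On the Courant algebroid it is $-\Lie_Q\sigma$, where $\sigma$ has degree 1. So it is enough to compare $\alpha$ with $\sigma$ on one infinitesimal edge. The length $\epsilon$ of that edge squares to zero, and each term of $\alpha$ already contains a factor $\epsilon$. The comparison is therefore a substitution: no coefficient of $\kappa$ is differentiated, and there is no need to pass through the untwisted case.

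\subsubsection*{Attribution}
The construction in \S\S~\ref{sec:groupoid}--\ref{sec:form} is that of \cite{LS}, as is the description of simplicial maps by their Taylor coefficients. Primitives on edges are used in \cite{LS} to prove multiplicativity, and they play a central role in \cite{MT18}. That the underlying $NQ$-manifold does not depend on $\kappa$ is shown in \cite{LS,SZ}. That differentiation turns $D$ into $\pm\Lie_Q$ is the chain-map property of the van Est map \cite{AC,CdH,Dor}; the instance needed here is a single line, which we write out. The proof of Lemma~\ref{lem:sigma} is a descent argument in the Weil algebra, of the kind familiar from Chern--Simons theory (see \cite{FRS}). Our contribution is to use the primitive $\sigma$ to shorten the solution of Problem~2. Beyond definitions, no result of these papers is assumed.

\section{Background}
The definitions are those of \cite{LS}, stated in the form in which we use them.

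\subsection{Local Lie 2-groupoids}
Let $G_\bullet$ be a simplicial manifold. The degeneracies embed $G_0$ in every $G_n$, and $[G_\bullet]$ denotes the germ along $G_0$. This germ is a \emph{local Lie 2-groupoid} \cite{Hen,Zhu,LS} if the germs of the horn maps $G_n\to\operatorname{Hom}(\Lambda^n_k,G_\bullet)$ are surjective submersions for $n\geq1$ and diffeomorphisms for $n\geq3$.

The operator $D=\sum_i(-1)^id_i^*$ on differential forms commutes with $d$ and squares to zero. A 2-form $\Omega$ on $G_2$ is \emph{multiplicative} if $D\Omega=0$ and $s_0^*\Omega=s_1^*\Omega=0$. A local Lie 2-groupoid with a multiplicative symplectic form on $[G_2]$ is called \emph{strictly-2-symplectic}.

\subsection{$NQ$-manifolds}
Let $X$ be an $NQ$-manifold, that is, a non-negatively graded manifold with a vector field $Q$ of degree 1 such that $Q^2=0$. Forms on $X$ are functions on $T[1]X$, and all signs are governed by total parity. Thus $df$ is odd when $f$ is even, and even when $f$ is odd. The Lie derivative $\Lie_Q$ is the odd derivation which extends $Q$ and anticommutes with $d$. It squares to zero.

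The symbols $\theta,\theta_0,\theta_1,\dots$ denote odd parameters. They are treated as constants, so $d\theta_i=0$. For a function or form $f$ on $X$, put
\begin{equation}\label{eq:flow}
f(\theta):=f+\theta\,\Lie_Qf.
\end{equation}
This is the pullback of $f$ by the time-$\theta$ flow of $Q$. The map $f\mapsto f(\theta)$ is an algebra homomorphism commuting with $d$, and the time-$\theta$ flow pulls $f(\theta_0)$ back to $f(\theta+\theta_0)$.

\subsection{The Functor $\Jet$}
Let $E_\bullet\R^{0|1}$ be the simplicial supermanifold whose $n$-simplices are the tuples $(\theta_0,\dots,\theta_n)$. The presheaf $\Jet([G_\bullet])$ assigns to a supermanifold $Z$ the set of simplicial maps $Z\times E_\bullet\R^{0|1}\to G_\bullet$ \cite{Sev07}. The underlying reduced maps take values in $G_0$, so only the germ $[G_\bullet]$ matters. The grading comes from rescaling the $\theta_i$, and the homological vector field comes from translating them.

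An isomorphism of $NQ$-manifolds $X\cong\Jet([G_\bullet])$ is therefore a simplicial map
$$\ev:X\times E_\bullet\R^{0|1}\to G_\bullet$$
with the following two properties.
\begin{itemize}
\item It is \emph{universal}: each simplicial map $Z\times E_\bullet\R^{0|1}\to G_\bullet$ is obtained from $\ev$ by composing with a unique map $Z\to X$.
\item It is \emph{equivariant}: the substitutions $\theta_i\mapsto s\theta_i$ and $\theta_i\mapsto\theta+\theta_i$ have the same effect as the grading action of $s\in\R$ and the time-$\theta$ flow of $Q$ on $X$.
\end{itemize}

A multiplicative 2-form $\Omega$ differentiates to the 2-form $\Jet(\hat\Omega)$ on $X$ determined by
\begin{equation}\label{eq:jetform}
\ev_2^*\Omega=(\theta_0\theta_1+\theta_1\theta_2+\theta_2\theta_0)\,\Jet(\hat\Omega).
\end{equation}
(In \cite[\S~2.3]{LS}, $\hat\Omega$ is the simplicial map $T[1]G_\bullet\to K(\R[2],2)$ defined by $\Omega$. The polynomial in \eqref{eq:jetform} is the one used there to identify the 1-jet of $K(V,2)$ with $V[2]$.)

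\begin{definition}
The pair $([G_\bullet],\Omega)$ \emph{integrates} a Courant algebroid $(X,Q,\omega)$ if there is an isomorphism of $NQ$-manifolds $X\cong\Jet([G_\bullet])$ under which $\Jet(\hat\Omega)=\omega$.
\end{definition}

\subsection{Exact Courant Algebroids}
From now on $X=T^*[2]T[1]M$. A chart on $M$ gives coordinates $x^a,\xi^a,\eta_a,p_a$ on $X$, of degrees $0,1,1,2$. Under a change of chart, the $\eta_a$ transform as the components of a covector at $x$. Summing over repeated indices, the symplectic form is
$$\omega=dp_a\,dx^a+d\eta_a\,d\xi^a,$$
and $\{p_a,x^b\}=\{\eta_a,\xi^b\}=\delta^b_a$.

Fix a closed 3-form $\kappa=\kappa_{abc}\,dx^adx^bdx^c$ on $M$, with $\kappa_{abc}$ totally antisymmetric. The \emph{exact Courant algebroid with background $\kappa$} is $(X,Q_\kappa,\omega)$, where
$$Q_\kappa=\{\xi^ap_a+\kappa_{abc}\xi^a\xi^b\xi^c,\,\cdot\,\}.$$
Up to isomorphism these are all the exact Courant algebroids, and $\kappa=0$ gives the standard one. We write $Q$ for $Q_\kappa$. Besides $Q^2=0$, we need only
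\begin{equation}\label{eq:Q}
Qx^a=\xi^a,\qquad Q\eta_a=p_a+3\kappa_{abc}\xi^b\xi^c.
\end{equation}
In particular, $(x,Qx,\eta,Q\eta)$ is a system of coordinates on $X$.

\section{Integration of Exact Courant Algebroids}
Choose a connection on $M$. For $(y,z)$ in a small symmetric open neighbourhood $U\subset M\times M$ of the diagonal, let
$$\Gamma(t,y,z)=\exp_y(t\exp_y^{-1}z),\qquad 0\leq t\leq1,$$
be the geodesic from $y$ to $z$, and let $m(y,z)=\Gamma(\frac12,y,z)$ be its midpoint. The derivative of $\exp_y$ at $0$ is the identity, so in any chart
\begin{equation}\label{eq:taylor}
\Gamma(t,y,z)=y+t(z-y)+O(|z-y|^2).
\end{equation}
By Taylor's formula, the remainder is a combination of the products $(z-y)^b(z-y)^c$ with smooth coefficients.

\subsection{The 2-groupoid}\label{sec:groupoid}
A point of $\T_nM$ consists of
\begin{itemize}
\item vertices $z_0,\dots,z_n\in M$, with every pair $(z_i,z_j)$ in $U$, and
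\item covectors $w_{ij}\in T^*_{m(z_i,z_j)}M$ for $i\leq j$, with $w_{ii}=0$.
\end{itemize}
A monotone map $f$ acts by $(z_i,w_{ij})\mapsto(z_{f(i)},w_{f(i)f(j)})$. This defines a simplicial manifold with $\T_0M=M$. (In \cite{LS} the redundant entries $w_{ji}=-w_{ij}$ are also recorded.)

The two face maps $\T_1M\to M$ are submersions with the section $s_0$. For $n=2$, a horn map forgets one covector, so it is a vector bundle projection onto an open neighbourhood of $M$ in the space of horns. For $n\geq3$, a horn contains every vertex and every edge of the simplex, so the horn map is a diffeomorphism. Hence $[\T_\bullet M]$ is a local Lie 2-groupoid.

\subsection{The 2-form}\label{sec:form}
Let $\mu=\int_0^1(\iota_{\partial_t}\Gamma^*\kappa)\,dt\in\Omega^2(U)$ be the integral of $\kappa$ along geodesics; we also regard it as a form on $\T_1M$. Define $\alpha\in\Omega^2(\T_1M)$ to be the pullback of the canonical symplectic form of $T^*M$ by the covector $w=w_{01}$, minus $\mu$. In a chart, with $d$ acting at fixed $t$,
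\begin{equation}\label{eq:alpha}
\alpha=dw_a\,dm^a-\int_0^1 3\kappa_{abc}(\Gamma)\,\partial_t\Gamma^a\,d\Gamma^b\,d\Gamma^c\;dt.
\end{equation}
This formula fixes our sign conventions for both terms. Set
$$\Omega:=D\alpha\in\Omega^2(\T_2M).$$
It is the form denoted $\omega_{\mathcal T}-q_{\mathcal T}^*\varkappa$ in \cite{LS}.

\emph{The form $\Omega$ is multiplicative.} We have $D\Omega=D^2\alpha=0$. On degenerate edges $w=0$ and $\partial_t\Gamma=0$, so $s_0^*\alpha=0$. The simplicial identities then give $s_0^*\Omega=d_1^*s_0^*\alpha=0$ and $s_1^*\Omega=d_0^*s_0^*\alpha=0$.

\emph{It is closed.} As $d\kappa=0$, the homotopy formula gives $d\mu=d_0^*\kappa-d_1^*\kappa=D\kappa$. Hence $d\Omega=-D^2\kappa=0$.

\emph{It is non-degenerate near $M$.} Put $m_{ij}=m(z_i,z_j)$. By \eqref{eq:taylor}, along the diagonal the map $(z_0,z_1,z_2)\mapsto(m_{01},m_{12},m_{02})$ has the invertible derivative
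$$(v_0,v_1,v_2)\mapsto\tfrac12(v_0+v_1,\;v_1+v_2,\;v_0+v_2).$$
So the $m_{ij}$ and $w_{ij}$, for $i<j$, are local coordinates on $\T_2M$ near $M$. In these coordinates
$$\Omega=dw_{01}\,dm_{01}+dw_{12}\,dm_{12}-dw_{02}\,dm_{02}-D\mu,$$
and $D\mu$ contains no $dw_{ij}$. The matrix of $\Omega$ is thus block triangular with respect to the antidiagonal, with invertible antidiagonal blocks.

\subsection{Proof that $([\T_\bullet M],\Omega)$ integrates $(X,Q_\kappa,\omega)$}
The infinitesimal counterpart of $\Omega=D\alpha$ is the following identity, which we prove after the theorem. It is needed only in a chart.

\begin{lemma}\label{lem:sigma}
The 2-form $\sigma:=d\eta_a\,dx^a-3\kappa_{abc}\,\xi^a\,dx^b\,dx^c$ satisfies $\Lie_Q\sigma=-\omega$.
\end{lemma}

\begin{theorem}[{\cite[Theorems 1 and 2]{LS}}]\label{thm:main}
For any manifold $M$, any connection on $M$, and any closed 3-form $\kappa$, the pair $([\T_\bullet M],\Omega)$ is a strictly-2-symplectic local Lie 2-groupoid integrating the exact Courant algebroid $(T^*[2]T[1]M,Q_\kappa,\omega)$.
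\end{theorem}

\begin{proof}
By \S\S~\ref{sec:groupoid}--\ref{sec:form}, it remains to differentiate. Put $\epsilon:=\theta_1-\theta_0$. Since $\epsilon^2=0$, in any product with a factor $\epsilon$ the other factors matter only modulo $\epsilon$.

We first identify the 1-jet. A simplex of $\T_\bullet M$ is a labelling of its vertices and edges. So a simplicial map $Z\times E_\bullet\R^{0|1}\to\T_\bullet M$ is the same as a family of points $z(\theta)$, together with a family of covectors $w(\theta_0,\theta_1)$ at $m(z(\theta_0),z(\theta_1))$ which vanishes for $\theta_0=\theta_1$. In a chart this means that
$$z^a=A^a+\theta B^a,\qquad w_a=C_a\,\epsilon+P_a\,\theta_0\theta_1,$$
for unique and otherwise unconstrained functions on $Z$, with $A,P$ even and $B,C$ odd.

Taking $Z=X$ and using the notation \eqref{eq:flow}, define $\ev$ by
\begin{equation}\label{eq:ev}
z^a=x^a(\theta),\qquad w_a=\eta_a(\theta_0)\,\epsilon.
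\end{equation}
This does not depend on the chart. Indeed, $\eta(\theta_0)$ transforms as a covector at $x(\theta_0)$, and the midpoint is congruent to $x(\theta_0)$ modulo $\epsilon$, so $w$ transforms as a covector at the midpoint.

The coefficients of \eqref{eq:ev} are $(A,B,C,P)=(x,Qx,\eta,Q\eta)$. They form a coordinate system on $X$, so $\ev$ is universal. They have degrees $0,1,1,2$, so $\ev$ is equivariant for rescaling. Translation fixes $\epsilon$ and replaces $f(\theta_i)$ by $f(\theta+\theta_i)$, so $\ev$ is equivariant for translation as well. Thus $(X,Q_\kappa)\cong\Jet([\T_\bullet M])$.

Next we pull back $\alpha$. The endpoints of the edge $\ev_1$ differ by $x(\theta_1)-x(\theta_0)=\epsilon\xi$, so the remainder in \eqref{eq:taylor} vanishes and $\Gamma=x(\theta_0)+t\epsilon\xi$. Therefore
$$dw_a=\epsilon\,d\eta_a(\theta_0),\qquad\partial_t\Gamma^a=\epsilon\,\xi^a=\epsilon\,\xi^a(\theta_0).$$
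Each term of \eqref{eq:alpha} contains one of these two factors. In its remaining factors we may therefore replace $m$ and $\Gamma$ by $x(\theta_0)$. This turns \eqref{eq:alpha} into $\epsilon\,\sigma(\theta_0)$, and Lemma~\ref{lem:sigma} gives
$$\ev_1^*\alpha=\epsilon\,\sigma(\theta_0)=\epsilon\,(\sigma-\theta_0\,\omega)=(\theta_1-\theta_0)\,\sigma+\theta_0\theta_1\,\omega.$$
In the alternating sum over the edges $12$, $02$, $01$ of a triangle, the terms containing $\sigma$ cancel:
$$\ev_2^*\Omega=D(\ev_1^*\alpha)=(\theta_1\theta_2-\theta_0\theta_2+\theta_0\theta_1)\,\omega.$$
By \eqref{eq:jetform}, $\Jet(\hat\Omega)=\omega$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sigma}]
The odd derivation $\delta:=d+\Lie_Q$ squares to zero, and by \eqref{eq:Q}
$$\delta x^a=dx^a+\xi^a,\qquad\delta\eta_a=d\eta_a+p_a+3\kappa_{abc}\xi^b\xi^c.$$
Substituting $\delta x^a$ for $dx^a$ in forms on $M$ intertwines $d$ with $\delta$. Since $d\kappa=0$, the inhomogeneous form
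$$\Xi:=\delta\eta_a\,\delta x^a-\kappa_{abc}\,\delta x^a\,\delta x^b\,\delta x^c$$
satisfies $\delta\Xi=0$. Its 2-form component is $\sigma$. In its 1-form component the two terms containing $\kappa$ cancel:
$$\lambda=d\eta_a\,\xi^a+(p_a+3\kappa_{abc}\xi^b\xi^c)\,dx^a-3\kappa_{abc}\xi^b\xi^c\,dx^a=d\eta_a\,\xi^a+p_a\,dx^a.$$
Thus $d\lambda=\omega$. The 2-form component of $\delta\Xi=0$ is $\Lie_Q\sigma+d\lambda=0$, which is the claim.
\end{proof}

\begin{remark}
The choice of the midpoint was needed only for non-degeneracy. The rest of the argument applies to any smooth map $m:U\to M$ with $m(y,y)=y$. For $m(y,z)=y$ one obtains the germ of the 2-groupoid of \cite{MT11,SZ}. So for every $\kappa$, that germ also carries a closed multiplicative 2-form $D\alpha$ which differentiates to $\omega$. This form is degenerate, because it involves $w_{01}$ and $w_{02}$ only through their difference.
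\end{remark}

\end{document}
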